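\documentclass[11pt,a4paper]{amsart}
\usepackage[left=22mm,right=22mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\pd}{\operatorname{\mathsf{pd}}}
\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\Gpd}{\operatorname{\mathsf{Gpd}}}
\newcommand{\Gid}{\operatorname{\mathsf{Gid}}}
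\newcommand{\gldim}{\operatorname{\mathsf{gldim}}}
\newcommand{\Qdom}{Q\text{-}\mathsf{domdim}_A\,}
\newcommand{\Qcodom}{Q\text{-}\mathsf{codomdim}_A\,}
\newcommand{\Qid}{Q\text{-}\mathsf{id}_A\,}
\newcommand{\lerp}{{}^{\perp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\baselineskip=14pt

\title[Relative Auslander--Gorenstein pairs and tilting]{Relative Auslander--Gorenstein pairs and tilting modulo a self-orthogonal module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Psaroudakis characterised relative $n$-Auslander pairs $(A,Q)$ by a tilting-cotilting module, assuming that $\pd Q\le d$ and $\id Q\le n-d$. They left the Iwanaga--Gorenstein case open. We settle that case and remove both assumptions on $Q$. For every self-orthogonal module $Q$, possibly of infinite projective dimension, and every $0\le d\le n$, we characterise relative $n$-Auslander--Gorenstein pairs by a unique module which is $d$-tilting and $(n-d)$-cotilting modulo $Q$, together with the vanishing of $\Ext_A^i(DA,A)$ for $n<i\le \Gpd Q+\Gid Q$. This interval is empty under the earlier assumptions. We show that none of its degrees can be omitted in general, and we determine which pairs are characterised by the module alone.
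\end{abstract}

\maketitle

\section{Introduction and the main result}

Auslander algebras, their higher analogues and the minimal Auslander--Gorenstein algebras of \cite{IS} are all defined by asking the dominant dimension to reach the self-injective dimension. Tilting theory can detect this condition. Crawley-Boevey and Sauter \cite{CBS} recognised Auslander algebras by a tilting module which is generated and cogenerated by projective-injective modules. Gorenstein and higher versions were given in \cite{NRTZ,PS}, and Adachi and Tsukamoto \cite{AT} replaced the projective-injective modules by injective modules of projective dimension at most one.

Cruz and Psaroudakis \cite{CP} placed these results in a common setting, using the relative dominant dimension of \cite{BS,Cr}. Let $Q$ be a self-orthogonal module over a finite-dimensional algebra $A$. They call $(A,Q)$ a {\bf relative $n$-Auslander--Gorenstein pair} if $A$ is Iwanaga--Gorenstein and
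\[
\id_A A\le n\le \Qdom A,
\]
and a {\bf relative $n$-Auslander pair} if moreover $\gldim A<\infty$. Their main result \cite[Theorem 6.6]{CP} assumes that $\pd Q\le d$ and $\id Q\le n-d$. It says that $(A,Q)$ is a relative $n$-Auslander pair exactly when there is a unique basic $d$-tilting and $(n-d)$-cotilting module $T$ with $\Qdom T\ge n-d$, $\Qcodom T\ge d$ and $T^\perp=\widehat{\add T}$. Under the same bounds they construct $T$ for relative Auslander--Gorenstein pairs. They obtain a converse for these pairs when $n=2d$ and $\pd Q\le1$ or $\id Q\le1$ \cite[Theorems 4.3 and 4.4]{CP}, and the general converse is the question at the end of \cite[Section 6]{CP}. Their later correspondence \cite{CP2} also requires a bound, namely $\pd Q+\id Q+2\le n$.

No such bound is part of the definition of a pair, and our aim is a characterisation which covers all pairs. The projective and injective dimensions of $Q$ can both equal $n$. In view of the counterexample to Tachikawa's second conjecture \cite{OAI}, they can also be infinite, and then $Q$ is not a summand of any tilting module. We therefore work with modules which are {\bf $d$-tilting modulo $Q$} (Definition~\ref{def:tilt}). These are finitely generated Wakamatsu tilting modules $T$ with $Q\in\add T$, for which the $\add T$-coresolution of $A$ is finite and lies in $\add Q$ beyond degree $d$. If $\pd Q<\infty$ they are tilting modules. If $\pd Q\le d$ they are precisely the $d$-tilting modules with $Q\in\add T$. The following statement summarises Theorems~\ref{thm:main} and~\ref{thm:auslander}.

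\begin{thmintro}
Let $Q$ be any self-orthogonal $A$-module, with Gorenstein projective dimension $p$ and Gorenstein injective dimension $q$, and let $0\le d\le n$. The following are equivalent:
\begin{enumerate}
\item $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair.
\item There is a module $T$ which is $d$-tilting and $(n-d)$-cotilting modulo $Q$, and
\begin{enumerate}[(i)]
\item $\Qdom T\ge n-d$,
\item $\Qcodom T\ge d$,
\item $\Ext^i_A(DA,A)=0$ for $n<i\le p+q$.
\end{enumerate}
\end{enumerate}
In this case $T$ is unique up to multiplicities, $\Gpd T\le\max\{d,p\}$ and $\Gid T\le\max\{n-d,q\}$. The pair is a relative $n$-Auslander pair if and only if, in addition, $T$ is tilting and $T^\perp=\widehat{\add T}$.
\end{thmintro}

Condition (iii) is empty when $p+q\le n$. In particular, the theorem contains \cite[Theorem 6.6]{CP} and answers the question of Cruz and Psaroudakis (Corollary~\ref{cor:question}). One would like to delete (iii) altogether, but the resulting statement is false. For all $1\le p,q\le n<m\le p+q$ we give a Nakayama algebra for which every requirement in (2) holds except the vanishing in degree $m$ (Example~\ref{ex:sharp}). What the module $T$ characterises on its own is the defining condition of a pair with $\id_AA$ measured modulo $Q$. This is part (2) of Theorem~\ref{thm:main}.

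Our method is the silting reduction of Iyama and Yang \cite{IY}. We show that relative dominant dimension can be read off from morphisms in the quotient of the bounded derived category by $Q$. For a relative $n$-Auslander--Gorenstein pair, $A[n]$ and $DA$ have the same additive closure in this quotient, and $T$ is a lift of $A[d]$. This extends the coincidence of shifted and coshifted modules found in \cite{PS} and \cite[Corollary 6.5]{CP}.

Section~\ref{sec:prelim} contains the facts we need about the quotient category. In Section~\ref{sec:tilt} we study tilting modules modulo $Q$. The main result is proved in Section~\ref{sec:main}, and finite global dimension is treated in Section~\ref{sec:gldim}. The examples in Section~\ref{sec:examples} show that the new cases occur and that the conditions are sharp.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a finite-dimensional algebra over a field $k$, modules are finitely generated left modules, and $D=\Hom_k(-,k)$. For a module $W$ we put
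\[
W^\perp=\{M\mid \Ext_A^{>0}(W,M)=0\},\qquad \lerp W=\{M\mid \Ext_A^{>0}(M,W)=0\}.
\]
We call $W$ {\bf self-orthogonal} if $W\in W^\perp$, and we write $\widehat{\add W}$ for the modules with a finite resolution by modules in $\add W$. A self-orthogonal module $T$ is {\bf $d$-tilting} if $\pd T\le d$ and $A$ has a finite $\add T$-coresolution. Cotilting modules are defined dually.

We fix a self-orthogonal module $Q$. Following \cite{Cr}, we write $\Qdom M\ge m$ if there is an exact sequence $0\to M\to Q_1\to\cdots\to Q_m$ with $Q_i\in\add Q$ such that
\[
\Hom_A(Q_m,Q)\to\cdots\to\Hom_A(Q_1,Q)\to\Hom_A(M,Q)\to0
\]
is exact. For $m=0$ there is no condition. The {\bf relative codominant dimension} $\Qcodom M$ is defined dually.

We use the following standard facts on the Gorenstein projective dimension $\Gpd$, and their duals for $\Gid$; see \cite{AB,Ho}. Modules of finite $\Gpd$ are closed under direct summands and have the two-out-of-three property in short exact sequences. Such a module $M$ embeds in a module of finite projective dimension, and
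\[
\Gpd M=\min\{m\ge 0\mid \Ext_A^{>m}(M,A)=0\}.
\]
If $\pd M<\infty$, then $\Gpd M=\pd M$. If $A$ is Iwanaga--Gorenstein, that is, if $\id A$ and $\pd DA$ are finite, then all modules have finite $\Gpd$ and $\Gid$, and
\begin{equation}\label{eq:gor}
\id A=\pd DA=\min\{m\ge0\mid\Ext_A^{>m}(DA,A)=0\}.
\end{equation}

Let $\cD$ be the bounded derived category of finitely generated $A$-modules, and let $\thick W$ be the smallest thick subcategory of $\cD$ containing $W$. The brutal truncations of a complex $K$ form triangles $K^{\ge j}\to K\to K^{<j}\to K^{\ge j}[1]$. A complex is {\bf minimal} if its differentials are radical maps. Any bounded complex of modules becomes minimal after deleting contractible summands.

If $W$ is self-orthogonal, the natural functor $\mathsf K^b(\add W)\to\cD$ is fully faithful with essential image $\thick W$ (see \cite[III.2.1]{Ha}). This has the following well-known consequence.

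\begin{Lemma}\label{lem:thick}
Let $W$ be self-orthogonal and let $M$ be a module in $\thick W$.
\begin{enumerate}[(a)]
\item If $M\in\lerp W$, then $M$ has a finite $\add W$-coresolution. If $M\in W^\perp$, then $M\in\widehat{\add W}$.
\item If $M\in\lerp W\cap W^\perp$, then $M\in\add W$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume $M\neq0$. Represent $M$ by a minimal bounded complex $K$ in $\add W$, whose lowest and highest non-zero terms are $K^s$ and $K^r$. By minimality, the chain maps $K\to K^s[-s]$ and $K^r[-r]\to K$ are not null-homotopic. Hence $\Ext_A^{-s}(M,W)\ne0$ and $\Ext_A^r(W,M)\ne0$. So $M\in\lerp W$ forces $s=0$, and $M\in W^\perp$ forces $r=0$.
\end{proof}

Consider now the Verdier quotient and its morphism spaces
\[
\cU=\cD/\thick Q,\qquad \E^i(M,N)=\Hom_{\cU}(M,N[i]).
\]
We write $M\sim N$ if $M$ and $N$ have the same additive closure in $\cU$. The functor $D$ induces a duality between $\cU$ and the corresponding category for $(A^{\mathsf{op}},DQ)$, so all statements below have duals. The next two lemmas belong to silting reduction \cite[Section 3]{IY}. We include proofs of the versions we need.

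\begin{Lemma}\label{lem:compare}
Let $M,N\in\cD$ and $a,b\in\mathbb Z$ satisfy $\Hom_\cD(Q,N[j])=0$ for $j>a$ and $\Hom_\cD(M,Q[j])=0$ for $j>b$.
\begin{enumerate}[(a)]
\item If $a=b=0$, then $\Hom_\cD(M,N)\to\E^0(M,N)$ is surjective, and its kernel consists of the maps factoring through $\add Q$.
\item The map $\Hom_\cD(M,N[i])\to\E^i(M,N)$ is bijective for $i>a+b$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For every bounded complex $K$ in $\add Q$, the hypotheses give
\[
\Hom_\cD(M,K^{<0})=0,\qquad \Hom_\cD(K^{\ge1},N)=0,\qquad\Hom_\cD(K^{\ge0},N[1])=0.
\]
A map $M\to N$ which vanishes in $\cU$ factors through such a $K$. By the first equality it factors through $K^{\ge0}$, and then by the second it factors through $K^0\in\add Q$.

A morphism $M\to N$ in $\cU$ has the form $s^{-1}f$, where $f\colon M\to N'$ and there is a triangle $N\xrightarrow{s}N'\xrightarrow{t}K\to N[1]$ with $K$ as above. Let $\iota\colon K^{\ge0}\to K$ be the inclusion. The first equality gives $tf=\iota g$ for some $g$, and the third gives $\iota=th$ for some $h$. Thus $t(f-hg)=0$, so $f-hg=sf'$ for some $f'\colon M\to N$. Since $hg$ vanishes in $\cU$, we get $s^{-1}f=f'$.

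(b) Apply (a) to $M[-b]$ and $N[i-b]$, and note that $\Hom_\cD(Q,N[i-b])=0$.
\end{proof}

\begin{Lemma}\label{lem:lift}
Assume that $\Ext_A^i(Q,A)=0$ for $i\gg0$. For every integer $d$ there is $X\in\cD$ such that $X\cong A[d]$ in $\cU$ and $\Hom_\cD(X,Q[i])=0=\Hom_\cD(Q,X[i])$ for all $i>0$.
\end{Lemma}
\begin{proof}
Put $X_0=A$, and define triangles $X_j\to Q_j\to X_{j+1}\to X_j[1]$ whose first maps are left $\add Q$-approximations in $\cD$. Then $X_j\cong A[j]$ in $\cU$. By induction, the long exact sequences give
\[
\Hom_\cD(X_j,Q[i])=0,\qquad \Hom_\cD(Q,X_j[i])\cong\Ext_A^{i+j}(Q,A)\qquad(i>0).
\]
So $X_d$ has the required properties for all large $d$.

Suppose that $X$ has the required properties for $d$. Complete a right $\add Q$-approximation to a triangle $X'\to Q'\to X\to X'[1]$. Then $X'\cong A[d-1]$ in $\cU$. For $i>0$, the space $\Hom_\cD(X',Q[i])$ lies between $\Hom_\cD(Q',Q[i])=0$ and $\Hom_\cD(X,Q[i+1])=0$. The space $\Hom_\cD(Q,X'[i])$ is the cokernel of $\Hom_\cD(Q,Q'[i-1])\to\Hom_\cD(Q,X[i-1])$, which is also zero. Descending induction finishes the proof.
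\end{proof}

The link with relative dominant dimension is the following. It is a counterpart in $\cU$ of the $\mathsf{Tor}$ criterion of \cite[Section 3.1]{Cr}.

\begin{Lemma}\label{lem:dom}
Let $M$ be a module and $m\ge0$.
\begin{enumerate}[(a)]
\item If $M\in Q^\perp$, then $\Qcodom M\ge m$ if and only if $\E^{>-m}(A,M)=0$.
\item If $M\in\lerp Q$, then $\Qdom M\ge m$ if and only if $\E^{>-m}(M,DA)=0$.
\end{enumerate}
In particular, $\Qdom A\ge m$ if and only if $\E^{>-m}(A,DA)=0$.
\end{Lemma}
\begin{proof}
By duality it suffices to prove (a). Lemma~\ref{lem:compare} gives $\E^{>0}(A,M)=0$, which settles $m=0$. It also identifies $\E^0(A,M)$ with the cokernel of any right $\add Q$-approximation $Q'\to M$. So for $m\ge1$, either condition forces these approximations to be surjective. The kernel $M'$ of such an approximation lies in $Q^\perp$, and $M\cong M'[1]$ in $\cU$. By definition, $\Qcodom M\ge m$ if and only if $\Qcodom M'\ge m-1$ for one such kernel. The claim follows by induction.
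\end{proof}

\section{Tilting modules modulo a self-orthogonal module}\label{sec:tilt}

In this section we introduce the modules occurring in the main theorem and describe their images in $\cU$.

\begin{Def}\label{def:tilt}
Let $d\ge0$. A module $T$ is {\bf $d$-tilting modulo $Q$} if
\begin{enumerate}[(T1)]
\item $T$ is self-orthogonal and $Q\in\add T$;
\item $\Gpd T<\infty$ and $T\in\thick(A\oplus Q)$;
\item there is an exact sequence $0\to A\to T^0\to\cdots\to T^l\to0$ with all $T^i\in\add T$ and with $T^i\in\add Q$ for $i>d$.
\end{enumerate}
It is {\bf tilting modulo $Q$} if this holds for some $d$. It is {\bf $d$-cotilting modulo $Q$} if $DT$ is $d$-tilting modulo $DQ$.
\end{Def}

Such a module is Wakamatsu tilting in the sense of \cite{W}, and $\thick T=\thick(A\oplus Q)$. If $\pd Q<\infty$, then (T2) just says that $\pd T<\infty$. So in that case the modules which are tilting modulo $Q$ are the tilting modules $T$ with $Q\in\add T$.

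We may always take the complex $T^\bullet$ in (T3) to be minimal. The next lemma locates its terms outside $\add Q$.

\begin{Lemma}\label{lem:position}
Let $T$ satisfy {\rm(T1)}, let $T^\bullet$ be a finite minimal $\add T$-coresolution of $A$, and let $d\ge0$.
\begin{enumerate}[(a)]
\item $T^i\in\add Q$ for all $i>d$ if and only if $\E^{>d}(T,A)=0$.
\item $T^i\in\add Q$ for all $i<d$ if and only if $\E^{>-d}(A,T)=0$, that is, $\Qcodom T\ge d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If all terms lie in $\add Q$, then $A=0$ in $\cU$ and there is nothing to prove. Otherwise, let $s$ be the least and $r$ the greatest index of a term outside $\add Q$. Then $A\cong T^{\le r}\cong T^{\ge s}$ in $\cU$. By Lemma~\ref{lem:compare}, $\E^{>0}(T,T)=0$. The truncation triangles therefore give $\E^{>r}(T,A)=0=\E^{>-s}(A,T)$, together with exact sequences
\begin{gather*}
\E^0(T,T^{r-1})\to\E^0(T,T^r)\to\E^r(T,A)\to0,\\
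\E^0(T^{s+1},T)\to\E^0(T^s,T)\to\E^{-s}(A,T)\to0,
\end{gather*}
whose first maps are induced by the differential $\partial$.

Suppose that $\E^r(T,A)=0$. Since $T^r\in\add T$, the identity of $T^r$ factors through $\partial\colon T^{r-1}\to T^r$ in $\cU$. By Lemma~\ref{lem:compare}(a), there is a module map $g$ such that $1-\partial g$ factors through $\add Q$. But $1-\partial g$ is invertible because $\partial$ is radical. This gives $T^r\in\add Q$, a contradiction. Hence $\E^r(T,A)\ne0$, and in the same way $\E^{-s}(A,T)\ne0$. Both equivalences follow. The last reformulation in (b) is Lemma~\ref{lem:dom}(a).
\end{proof}

\begin{Cor}\label{cor:usual}
If $\pd Q\le d$, then $T$ is $d$-tilting modulo $Q$ if and only if $T$ is $d$-tilting and $Q\in\add T$.
\end{Cor}
\begin{proof}
Under either condition, $T$ is tilting and $Q\in\add T$. Lemma~\ref{lem:compare} gives $\E^i(T,A)\cong\Ext_A^i(T,A)$ for $i>d$. These spaces all vanish exactly when $\pd T\le d$. Now apply Lemma~\ref{lem:position}(a).
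\end{proof}

\begin{Prop}\label{prop:shift}
Let $T$ satisfy {\rm(T1)} and let $d\ge0$.
\begin{enumerate}[(a)]
\item $T$ is $d$-tilting modulo $Q$ with $\Qcodom T\ge d$ if and only if $\Gpd T<\infty$ and $T\sim A[d]$.
\item $T$ is $d$-cotilting modulo $Q$ with $\Qdom T\ge d$ if and only if $\Gid T<\infty$ and $T\sim DA[-d]$.
\end{enumerate}
\end{Prop}
\begin{proof}
We prove (a), since (b) is dual. Assume the first condition and take $T^\bullet$ in (T3) minimal. By Lemma~\ref{lem:position}(b), all terms other than $T^d$ lie in $\add Q$. Hence $A[d]\cong T^d$ in $\cU$ and $A\in\thick(Q\oplus T^d)$. By (T2), also $T\in\thick(Q\oplus T^d)$. Lemma~\ref{lem:thick}(b) gives $T\in\add(Q\oplus T^d)$, and so $T\sim T^d\sim A[d]$.

Conversely, let $\Gpd T<\infty$ and $T\sim A[d]$. The quotient functors from $\cD$ to $\cD/\thick T$ and to $\cD/\thick(A\oplus Q)$ both factor through $\cU$. So the first kills $A$ and the second kills $T$, which means that $\thick T=\thick(A\oplus Q)$. This gives (T2), and by Lemma~\ref{lem:thick}(a) there is a finite $\add T$-coresolution of $A$. From $\E^{>0}(T,T)=0$ and $T\sim A[d]$ we get $\E^{>d}(T,A)=0=\E^{>-d}(A,T)$. Lemma~\ref{lem:position} concludes the proof.
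\end{proof}

\section{Relative Auslander--Gorenstein pairs}\label{sec:main}

In this section we prove the main result. We put $p=\Gpd Q$ and $q=\Gid Q$, and we fix integers $0\le d\le n$.

\begin{Def}
A module $T$ is an {\bf $(n,d)$-completion} of $Q$ if it is $d$-tilting and $(n-d)$-cotilting modulo $Q$, and
\begin{equation}\label{eq:dom}
\Qdom T\ge n-d,\qquad \Qcodom T\ge d.
\end{equation}
The {\bf injective dimension of $A$ modulo $Q$} is $\Qid A=\sup\{i\mid \E^i(DA,A)\ne0\}$.
\end{Def}

If $A$ is Iwanaga--Gorenstein and $Q=0$, then $\Qid A=\id A$ by \eqref{eq:gor}. By Proposition~\ref{prop:shift}, the $(n,d)$-completions are the modules $T$ with (T1), with $\Gpd T$ and $\Gid T$ finite, and with
\begin{equation}\label{eq:completion}
A[d]\sim T\sim DA[d-n].
\end{equation}
So we begin by comparing $A[n]$ with $DA$.

\begin{Prop}\label{prop:key}
Let $A$ be Iwanaga--Gorenstein. The following are equivalent:
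\begin{enumerate}[(a)]
\item $\Qid A\le n\le\Qdom A$;
\item $A[n]\sim DA$ and $\E^{>0}(A,A)=0$.
\end{enumerate}
Both hold if $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:dom}, condition (a) says that $\E^{>n}(DA,A)=0$ and $\E^{>-n}(A,DA)=0$. Hence (b) implies (a).

Now assume that $\E^{>-n}(A,DA)=0$, and that either $\E^{>n}(DA,A)=0$ or $\id A\le n$. It suffices to deduce (b). Let $I$ be the minimal injective resolution of $A$, which is bounded, and consider the triangles
\[
I^{>n}\to A\xrightarrow{\ u\ }I^{\le n}\to I^{>n}[1],\qquad I^n[-n]\to I^{\le n}\to I^{<n}\to I^n[1-n].
\]
Under either alternative, $\Hom_\cU(I^{>n},A)=0$. So $u$ is a split monomorphism in $\cU$. The first assumption gives $\Hom_\cU(A,I^{<n})=0$, so $u$ factors through $I^n[-n]$ in $\cU$. Therefore $A[n]$ is a direct summand of $I^n\in\add DA$ in $\cU$.

Similarly, let $P$ be the minimal projective resolution of $DA$, placed in non-positive degrees. It has length $\id A$ by \eqref{eq:gor}. We have $\Hom_\cU(DA,P^{<-n})=0$ and $\Hom_\cU(P^{>-n},DA)=0$. So in $\cU$ the map $P^{\ge-n}\to DA$ is a split epimorphism which factors through $P^{-n}[n]$. Thus $A[n]\sim DA$. Finally, $\E^{>0}(A,A)=0$ follows from $A\sim DA[-n]$ and $\E^{>-n}(A,DA)=0$.
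\end{proof}

We can now construct completions. The construction in \cite{CP} takes the $d$-th cokernel in the $\add Q$-coresolution of $A$, and for $d<p$ this module need not lie in $Q^\perp$. We use the complex of Lemma~\ref{lem:lift} instead, and prove that it is a module.

\begin{Prop}\label{prop:exist}
If $A$ is Iwanaga--Gorenstein and $\Qid A\le n\le\Qdom A$, then $Q$ has an $(n,d)$-completion.
\end{Prop}
\begin{proof}
Since $\id A<\infty$, Lemma~\ref{lem:lift} provides $X\in\cD$ with $X\cong A[d]$ in $\cU$ and with $\Hom_\cD(X,Q[i])=0=\Hom_\cD(Q,X[i])$ for $i>0$. For $i>0$, Lemma~\ref{lem:compare} gives
\begin{align*}
H^i(X)&\cong\Hom_\cD(A,X[i])\cong\E^{i+d}(A,A),\\
DH^{-i}(X)&\cong\Hom_\cD(X,DA[i])\cong\E^{i-d}(A,DA),\\
\Hom_\cD(X,X[i])&\cong\E^i(A,A).
\end{align*}
The first and third spaces vanish by Proposition~\ref{prop:key}. The second vanishes by Lemma~\ref{lem:dom}, because $i-d>-n$. Hence $X$ is isomorphic to a module, and $T=Q\oplus X$ satisfies (T1). Its Gorenstein dimensions are finite since $A$ is Iwanaga--Gorenstein, and \eqref{eq:completion} holds by Proposition~\ref{prop:key}.
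\end{proof}

For the converse we do not assume that $A$ is Iwanaga--Gorenstein.

\begin{Prop}\label{prop:converse}
If $Q$ has an $(n,d)$-completion, then $A$ is Iwanaga--Gorenstein and
\[
\Qid A\le n\le\Qdom A,\qquad \id A\le\max\{n,p+q\}.
\]
\end{Prop}
\begin{proof}
Let $T$ be the completion. The module $DA$ has a finite $\add T$-resolution and $\Gpd T<\infty$, so $\Gpd DA<\infty$. Hence $DA$ embeds in a module of finite projective dimension. This embedding splits, so $\pd DA<\infty$. Dually, $\id A<\infty$.

Since $\E^{>0}(T,T)=0$, the relations \eqref{eq:completion} give condition (b) of Proposition~\ref{prop:key}. Therefore $\Qid A\le n\le\Qdom A$. Finally, $\Ext_A^{>p}(Q,A)=0=\Ext_A^{>q}(DA,Q)$. By Lemma~\ref{lem:compare}, $\Ext_A^i(DA,A)\cong\E^i(DA,A)$ for $i>p+q$, and this is zero if also $i>n$. The bound follows from \eqref{eq:gor}.
\end{proof}

Completions are unique in a strong sense, and their homological invariants can be computed exactly.

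\begin{Prop}\label{prop:unique}
Let $T$ be an $(n,d)$-completion of $Q$.
\begin{enumerate}[(a)]
\item $T^\perp=\{M\in Q^\perp\mid\Qcodom M\ge d\}$ and $\lerp T=\{M\in\lerp Q\mid\Qdom M\ge n-d\}$.
\item If $T'$ is tilting or cotilting modulo $Q$ and satisfies \eqref{eq:dom}, then $\add T'=\add T$.
\item If $T\notin\add Q$, then both inequalities in \eqref{eq:dom} are equalities, and
\[
\Gpd T=\max\{d,p\},\qquad\Gid T=\max\{n-d,q\}.
\]
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Clearly $T^\perp\subseteq Q^\perp$. For $M\in Q^\perp$ and $i>0$ we have $\Ext_A^i(T,M)\cong\E^i(T,M)$. Since $T\sim A[d]$, these spaces all vanish exactly when $\E^{>-d}(A,M)=0$. Now use Lemma~\ref{lem:dom}. The second equality is dual.

(b) By (a), $T\oplus T'$ is self-orthogonal. As $A$ is Iwanaga--Gorenstein, $\thick A=\thick DA$, and hence $\thick T'=\thick(A\oplus Q)=\thick T$. Apply Lemma~\ref{lem:thick}(b) in both directions.

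(c) By Lemma~\ref{lem:thick}(b), $T\ne0$ in $\cU$. So $\E^0(T,T)\neq0$, and $T\sim A[d]$ gives $\E^{-d}(A,T)\ne0$ and $\E^d(T,A)\ne0=\E^{>d}(T,A)$. The first statement shows that $\Qcodom T=d$. We also have $\Gpd T\ge p$, and $\Ext_A^i(T,A)\cong\E^i(T,A)$ for $i>p$. Hence $\Gpd T=\max\{d,p\}$. The other two equalities are dual.
\end{proof}

Putting these results together, we obtain the main theorem.

\begin{Theorem}\label{thm:main}
Let $Q$ be a self-orthogonal $A$-module, $p=\Gpd Q$, $q=\Gid Q$, and $0\le d\le n$.
\begin{enumerate}
\item $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair if and only if $Q$ has an $(n,d)$-completion and $\Ext_A^i(DA,A)=0$ for $n<i\le p+q$.
\item $Q$ has an $(n,d)$-completion if and only if $A$ is Iwanaga--Gorenstein and
\[
\Qid A\le n\le\Qdom A.
\]
In particular, the existence of a completion does not depend on $d$.
\item Up to isomorphism, $Q$ has at most one basic $(n,d)$-completion $T$. It satisfies $\Gpd T\le\max\{d,p\}$ and $\Gid T\le\max\{n-d,q\}$. If $\pd Q<\infty$, then $T$ is a tilting and cotilting module.
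\end{enumerate}
\end{Theorem}
\begin{proof}
Part (2) is Propositions~\ref{prop:exist} and~\ref{prop:converse}. A relative $n$-Auslander--Gorenstein pair has a completion by Proposition~\ref{prop:key} and (2), and it satisfies $\Ext_A^{>n}(DA,A)=0$. Conversely, suppose that the conditions in (1) hold. By Proposition~\ref{prop:converse}, $A$ is Iwanaga--Gorenstein, $\Qdom A\ge n$, and $\Ext_A^i(DA,A)=0$ for $i>\max\{n,p+q\}$. The remaining degrees above $n$ vanish by assumption, so $\id A\le n$ by \eqref{eq:gor}.

The uniqueness and the bounds in (3) follow from Proposition~\ref{prop:unique}, the bounds being trivial when $T\in\add Q$. If $\pd Q<\infty$, then also $\id Q<\infty$ because $A$ is Iwanaga--Gorenstein. The last claim then follows from the comments after Definition~\ref{def:tilt} and their duals.
\end{proof}

Under the hypotheses of \cite{CP}, the theorem takes the following form. It shows that \cite[Proposition 6.2]{CP} holds without finite global dimension, once $\gldim A$ is replaced by $\id A$ in its conclusion.

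\begin{Cor}\label{cor:question}
Let $Q$ be self-orthogonal with $\pd Q\le d$ and $\id Q\le n-d$. Then $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair if and only if there is a $d$-tilting and $(n-d)$-cotilting module $T$ satisfying \eqref{eq:dom}.
\end{Cor}
\begin{proof}
Let $T$ be such a module. As in \cite[Remark 2.7]{CP}, dimension shifting along the sequences given by \eqref{eq:dom} yields $T\in\lerp Q\cap Q^\perp$. Since $Q\in\thick A=\thick T$, Lemma~\ref{lem:thick}(b) gives $Q\in\add T$. By Corollary~\ref{cor:usual} and its dual, these modules are therefore exactly the $(n,d)$-completions. Since $p+q\le n$, the result follows from Theorem~\ref{thm:main}(1).
\end{proof}

\begin{Remark}
Every relative $n$-Auslander--Gorenstein pair thus has completions $T_0,\dots,T_n$, one for each $d$. By Proposition~\ref{prop:unique}(a), $T_0^\perp=Q^\perp$ and $\lerp T_n=\lerp Q$. So $T_0$ and $T_n$ are the analogues of the Bongartz completion and its dual. They exist as finitely generated modules even when $\pd Q=\infty$.
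\end{Remark}

\section{Completions and global dimension}\label{sec:gldim}

We now single out the relative Auslander pairs, again with no bound on $Q$. The equivalence of (1) and (2) below is an instance of \cite[Theorem 5.1]{CP}. Condition (3) expresses finite global dimension as a uniqueness property of $T$.

\begin{Theorem}\label{thm:auslander}
Let $(A,Q)$ be a relative $n$-Auslander--Gorenstein pair and let $T$ be an $(n,d)$-completion of $Q$. The following are equivalent:
\begin{enumerate}
\item $(A,Q)$ is a relative $n$-Auslander pair.
\item $T$ is tilting and $T^\perp=\widehat{\add T}$.
\item $T$ is tilting, and every $M\in\lerp Q\cap Q^\perp$ with $\Qdom M\ge n-d$ and $\Qcodom M\ge d$ lies in $\add T$.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $\gldim A<\infty$, then $T$ is tilting and $\thick T=\cD$. Lemma~\ref{lem:thick}(a) gives $T^\perp\subseteq\widehat{\add T}$, and the reverse inclusion follows by dimension shifting. So (1) implies (2). By Proposition~\ref{prop:unique}(a), the modules $M$ in (3) are those in $\lerp T\cap T^\perp$. Hence (2) implies (3) by Lemma~\ref{lem:thick}(b).

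Assume (3), and let $L$ be any module. As $\pd T<\infty$, some cosyzygy $N$ of $L$ lies in $T^\perp$. Since $A\in\thick T$, Lemma~\ref{lem:dom} applied to $T$ in place of $Q$ shows that $N$ has infinite codominant dimension relative to $T$. Choose $r\ge1$ with $r\geq\id T$, which is possible because $A$ is Iwanaga--Gorenstein. We obtain an exact sequence
\[
0\to M\to W_r\to\cdots\to W_1\to N\to0
\]
with $W_i\in\add T$ and $M\in T^\perp$. For $i>0$ we have $\Ext_A^i(M,T)\cong\Ext_A^{i+r}(N,T)=0$. So $M\in\add T$ by (3), and $\pd N<\infty$. Injective modules have finite projective dimension, and hence $\pd L<\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

Our first family has two purposes. It contains relative $n$-Auslander pairs with any prescribed values of $\pd Q$ and $\id Q$ between $1$ and $n$. It also shows that the interval in Theorem~\ref{thm:main}(1) cannot be shortened.

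\begin{Example}\label{ex:sharp}
Let $1\le p,q\le n\le m$ with $m\le\max\{n,p+q\}$. Put $u=m$, $v=m+n$ and $N=m+n+p$. Let $A$ be given by the quiver
\[
0\longleftarrow1\longleftarrow\cdots\longleftarrow N,
\]
where all paths of length two are zero except those with middle vertex $u$ or $v$. Denote by $S_i$, $P_i$ and $I_i$ the simple, projective and injective modules at $i$, with the convention that $P_0=S_0$ and $I_N=S_N$. The module $\Pi=\bigoplus_{i\ne0,u,v}P_i$ is injective, and the non-projective indecomposable injectives are $I_u$, $I_v$ and $I_N$.

For each $(a,b)\in\{(0,u),(u,v),(v,N)\}$ there is an exact sequence
\begin{equation}\label{eq:chain}
0\to P_a\to J_a\to I_{a+1}\to\cdots\to I_{b-1}\to I_b\to0,
\end{equation}
where $J_a$ is the injective hull of $P_a$. Its $b-a$ middle terms are projective-injective, each of the form $P_l$ with $l>a$. It is both the minimal injective resolution of $P_a$ and the minimal projective resolution of $I_b$, and $\Omega^{-i}P_a=S_{a+i}$ for $0<i<b-a$. The quiver is acyclic, so $\gldim A=\id A=\max\{m,n,p\}=m$.

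Let $j=m-q$, so that $0\le j<u$. For $0\le d\le n$ set
\[
Q=\Pi\oplus S_j\oplus S_N,\qquad V_d=\Omega^{-d}P_u,\qquad T_d=Q\oplus V_d.
\]
The module $T_d$ is self-orthogonal, for the following reasons.
\begin{itemize}
\item The module $\Pi$ is projective-injective and $S_N$ is injective. Each of $S_j$ and $V_d$ is simple, projective or injective, and so has no self-extensions.
\item The minimal projective resolutions of $V_d$ and $S_N$ involve only $P_l$ with $l\ge u>j$. Hence $\Ext_A^{>0}(V_d\oplus S_N,S_j)=0$.
\item In positive degrees, the minimal injective resolution of $V_d$ involves only $I_l$ with $u<l\le v$. Hence $\Ext_A^{>0}(S_j\oplus S_N,V_d)=0$.
\end{itemize}
In $\cU$, the sequences \eqref{eq:chain} show that $P_0$, $I_u$, $P_v$ and $I_N$ vanish. So $A\cong P_u$, $DA\cong I_v$ and $T_d\cong A[d]\cong DA[d-n]$ in $\cU$. Thus $T_d$ is an $(n,d)$-completion of $Q$, and $T_d\notin\add Q$.

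From now on assume $n\le m\le p+q$, or $m=n$ with $p+q<n$. In the first case $j\le p$, and \eqref{eq:chain} gives $\pd Q=p$ and $\id Q=q$. In the second case $\pd Q=n-q$. We draw two conclusions from the first case, where $p+q\ge n$.

For $m=n$, the pair $(A,Q)$ is a relative $n$-Auslander pair with $\pd Q=p$ and $\id Q=q$. When $p+q>n$, it is not covered by \cite[Theorem 6.6]{CP} for any $d$. (For $p+q<n$, the prescribed dimensions are obtained in the same way by taking $m=q$ and $j=0$: the computations above do not use $m\geq n$, except that now $\gldim A=n$.)

For $n<m\le p+q$, the pair is not a relative $n$-Auslander--Gorenstein pair. We have $\id P_u=n$ and $\id P_v=p\le n$, so $\Ext_A^i(DA,A)=\Ext_A^i(DA,S_0)$ for $i>n$. By \eqref{eq:chain}, this is non-zero exactly for $i=m$. So no degree can be omitted from Theorem~\ref{thm:main}(1), and the bound in Proposition~\ref{prop:converse} is attained.

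For all $n\le m\le p+q$, Proposition~\ref{prop:unique}(c) gives
\[
\pd T_d=\max\{d,p\},\quad \id T_d=\max\{n-d,q\},\quad\Qdom T_d=n-d,\quad\Qcodom T_d=d.
\]
These numbers do not depend on $m$. Hence, when $p+q>n$, no condition on these four invariants of the completions can characterise relative $n$-Auslander--Gorenstein pairs.
\end{Example}

The remaining examples use the counterexample to Tachikawa's second conjecture in \cite{OAI}: over a suitable field there is a finite-dimensional symmetric algebra $R$ with a non-projective self-orthogonal module $M$. We may take $M$ indecomposable. None of the proofs above depends on this result.

\begin{Example}
Let $n\ge1$ and let $B$ be the radical square zero algebra of the quiver $0\leftarrow1\leftarrow\cdots\leftarrow n$. Write $B=S_0\oplus\Pi$, where $\Pi$ is projective-injective. The algebra $A=B\otimes_kR$ is Iwanaga--Gorenstein with $\id A=n$. Put
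\[
Q=(\Pi\otimes R)\oplus(S_0\otimes M),\qquad T=Q\oplus(S_0\otimes R).
\]
The module $T$ is a summand of $B\otimes(R\oplus M)$, so it is self-orthogonal by the K\"unneth formula. Tensoring the injective resolution of $S_0$ with $R\cong DR$ shows that $T\cong A\cong DA[-n]$ in $\cU$. So $T$ is an $(n,0)$-completion of $Q$, and $(A,Q)$ is a relative $n$-Auslander--Gorenstein pair. Restriction to $R$ shows that $S_0\otimes M$ has infinite projective and injective dimension. Hence $Q$ is not a summand of any tilting or cotilting module. Theorem~\ref{thm:main} nevertheless provides a unique basic completion for each $0\le d\le n$.
\end{Example}

\begin{Example}
The finiteness of the Gorenstein dimensions in (T2) and its dual cannot be dropped. By \cite[Theorem 1.1]{EM}, the two Tachikawa conjectures are equivalent over a fixed field. So there is a non-self-injective algebra $A$ with $\Ext_A^{>0}(DA,A)=0$. For all $n$ and $d$, the module $T=Q=A\oplus DA$ satisfies every other requirement in Theorem~\ref{thm:main}(1). However, $A$ is not Iwanaga--Gorenstein, by \eqref{eq:gor}.
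\end{Example}

\begin{thebibliography}{99}

\bibitem{AT} T.~Adachi and M.~Tsukamoto, \emph{Tilting modules and dominant dimension with respect to injective modules}, arXiv:1902.09185.

\bibitem{AB} M.~Auslander and R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem{BS} A.~B.~Buan and \O.~Solberg, \emph{Relative cotilting theory and almost complete cotilting modules}, in: Algebras and Modules II, CMS Conf. Proc. 24 (1998), 77--92.

\bibitem{CBS} W.~Crawley-Boevey and J.~Sauter, \emph{On quiver Grassmannians and orbit closures for representation-finite algebras}, Math. Z. 285 (2017), 367--395.

\bibitem{Cr} T.~Cruz, \emph{On split quasi-hereditary covers and Ringel duality}, Forum Math. Sigma 12 (2024).

\bibitem{CP} T.~Cruz and C.~Psaroudakis, \emph{Relative Auslander--Gorenstein pairs}, arXiv:2302.10704.

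\bibitem{CP2} T.~Cruz and C.~Psaroudakis, \emph{A higher dimensional Auslander--Iyama--Solberg correspondence}, arXiv:2405.02736.

\bibitem{EM} H.~Enomoto and R.~Marczinzik, \emph{On the homological conjectures for Artin algebras}, arXiv:2609.19172.

\bibitem{Ha} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{Ho} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra 189 (2004), 167--193.

\bibitem{IS} O.~Iyama and \O.~Solberg, \emph{Auslander--Gorenstein algebras and precluster tilting}, Adv. Math. 326 (2018), 200--240.

\bibitem{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

\bibitem{NRTZ} V.~C.~Nguyen, I.~Reiten, G.~Todorov and S.~Zhu, \emph{Dominant dimension and tilting modules}, arXiv:1706.00475.

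\bibitem{OAI} OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{PS} M.~Pressland and J.~Sauter, \emph{Special tilting modules for algebras with positive dominant dimension}, arXiv:1705.03367.

\bibitem{W} T.~Wakamatsu, \emph{On modules with trivial self-extensions}, J. Algebra 114 (1988), 106--114.

\end{thebibliography}

\end{document}
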